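\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\val}{val}

\begin{document}
\title{Coloring hexagons in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q_n$ be the $n$-dimensional hypercube and let $f(Q_n,C_6,q)$ be the least number of colors in an edge coloring of $Q_n$ in which every $6$-cycle receives at least $q$ colors. This number is known to be bounded for $q=2$ and to be $n^{1+o(1)}$ for $q=6$. For the three values in between, the bounds of Heath, Schwieder and Zerbib left the exponent of $n$ undetermined. We find the order of magnitude in all three cases: $f(Q_n,C_6,q)=\Theta(n^{1/(6-q)})$ for $q=3,4,5$. The colorings are explicit, and for $q=3$ and $q=4$ they improve on the probabilistic upper bounds by a power of $n$. We also give lower bounds for an infinite family of longer cycles.
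\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

We identify the vertices of the hypercube $Q_n$ with the subsets of $[n]=\{1,2,\ldots,n\}$. Two vertices are adjacent when their symmetric difference is a single element, called the \emph{flip bit} of the edge. For $i\notin x$ we write $(x;i)$ for the edge joining $x$ and $x\cup\{i\}$, and we call $\abs{x}$ the \emph{level} of this edge. We usually omit braces and commas from small sets, so $(13;2)$ is the edge of level $2$ joining $\{1,3\}$ and $\{1,2,3\}$. A \emph{hexagon} is a $6$-cycle, not necessarily induced.

Let $H$ be a subgraph of $Q_n$ and let $2\leq q\leq\abs{E(H)}$. The \emph{generalized Ramsey number} $f(Q_n,H,q)$ is the least number of colors with which the edges of $Q_n$ can be colored so that every copy of $H$ receives at least $q$ colors. For example, coloring each edge by the parity of its level shows that $f(Q_n,C_4,2)=2$. The corresponding problem for complete graphs was first studied systematically by Erd\H{o}s and Gy\'arf\'as \cite{EG}.

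Most work in the hypercube has been on the two extreme values of $q$. Chung \cite{Chung} and Brouwer, Dejter and Thomassen \cite{BDT} showed that four colors suffice to avoid monochromatic hexagons, and Conder \cite{Conder} reduced this to three. Two colors are not enough when $n$ is large, because a hexagon-free subgraph has at most a fraction $\sqrt2-1+o(1)$ of the edges \cite{Chung}. For every longer even cycle the number of colors needed is unbounded \cite{Chung,ARSV}. At the other extreme, Faudree, Gy\'arf\'as, Lesniak and Schelp \cite{FGLS} proved that $f(Q_n,C_4,4)=n$ for $n\geq 6$, and Mubayi and Stading \cite{MS} proved that $3n-2\leq f(Q_n,C_6,6)\leq n^{1+o(1)}$.

Heath, Schwieder and Zerbib \cite{HSZ} took up the values of $q$ in between. Using conflict-free matchings, they proved that
\begin{equation}\label{eq:HSZ}
f(Q_n,C_{2k},q)=o\left(n^{\frac{k-1}{2k-q+1}}\right)\qquad\text{for }k\geq3\text{ and }3\leq q\leq k+1.
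\end{equation}
For hexagons this gives $f(Q_n,C_6,3)=o(n^{1/2})$ and $f(Q_n,C_6,4)=o(n^{2/3})$. They also proved the lower bounds $f(Q_n,C_6,4)>(n-1)^{1/3}$ and $f(Q_n,C_6,5)>(n-1)^{1/2}$. So the exponent of $n$ remained unknown for each of $q=3,4,5$.

In this paper we settle these three cases by showing that
\[
f(Q_n,C_6,3)=\Theta(n^{1/3}),\qquad f(Q_n,C_6,4)=\Theta(n^{1/2}),\qquad f(Q_n,C_6,5)=\Theta(n).
\]
The exponent of $f(Q_n,C_6,q)$ is therefore known for every $q$, and the exponent in \eqref{eq:HSZ} is not the correct one for hexagons. A single local count gives all three lower bounds. The main work is in the matching constructions for $q=3$ and $q=4$.

In Section \ref{sec:local} we prove the local bound. In Section \ref{sec:modular} we define the colorings we use, and in Section \ref{sec:hexagons} we list the five types of hexagons which have to be checked. In Section \ref{sec:main} we prove the three results above. In Section \ref{sec:family} we consider cycles of arbitrary even length, and in Section \ref{sec:open} we discuss what remains open.

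\section{A local bound}\label{sec:local}

Let $v$ be a vertex and let $a,b,c\in[n]$ be distinct. The vertices
\begin{equation}\label{eq:hex}
v,\quad v\sd a,\quad v\sd ac,\quad v\sd c,\quad v\sd bc,\quad v\sd b
\end{equation}
form a hexagon. The lower bounds in \cite{HSZ} come from applying the pigeonhole principle to these hexagons for an arbitrary choice of $v$ and $c$. We gain by first choosing $v$ and $c$ so that many of the hexagons contain monochromatic paths of length $2$.

\begin{lem}\label{lem:local}
Let $q\in\{3,4,5\}$. If the edges of $Q_n$ are colored with $K$ colors so that every hexagon receives at least $q$ colors, then $n\leq K^{6-q}+K$.
\end{lem}

\begin{proof}
For a vertex $v$ and $c\in[n]$, let $D(v,c)$ be the set of all $a\neq c$ such that the two edges at $v\sd ac$ with flip bits $a$ and $c$ have the same color. By the Cauchy--Schwarz inequality, at each vertex there are at least $n^2/K-n$ ordered pairs of distinct edges with the same color. Hence
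\[
\sum_{v,c}\abs{D(v,c)}\geq 2^n\left(\frac{n^2}{K}-n\right),
\]
and we can fix $v$ and $c$ such that $D=D(v,c)$ has at least $n/K-1$ elements.

For $a\in D$, let $\alpha(a)$ be the common color of the two edges at $v\sd ac$ just considered, and let $\beta(a)$ be the color of the edge joining $v$ and $v\sd a$. If $a$ and $b$ are distinct elements of $D$, then the colors around the hexagon \eqref{eq:hex} are
\[
\beta(a),\quad\alpha(a),\quad\alpha(a),\quad\alpha(b),\quad\alpha(b),\quad\beta(b).
\]
There are at most four colors here, so $\abs{D}\leq1$ if $q=5$. If $q=4$ then $\alpha$ must be injective on $D$, so $\abs{D}\leq K$. If $q=3$ then $a\mapsto(\alpha(a),\beta(a))$ must be injective on $D$, so $\abs{D}\leq K^2$. In each case $n/K-1\leq K^{5-q}$.
\end{proof}

\section{Modular colorings}\label{sec:modular}

Let $\Gamma$ be a finite abelian group. Choose $z_i\in\Gamma$ for each $i\in[n]$ and $m(i,j)\in\Gamma$ for all $i,j\in[n]$. We define the \emph{value} of an edge by
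\[
\val(x;i)=z_i+\sum_{j\in x}m(i,j),
\]
and we color each edge by the pair consisting of its level mod $3$ and its value. We call this a \emph{modular coloring}. It uses at most $3\abs{\Gamma}$ colors.

Suppose a sub-$3$-cube has bottom vertex $A$ and flip bits $a,b,c$. When working in this sub-$3$-cube we abbreviate $(A\cup S;i)$ to $(S;i)$ and say that this edge has level $\abs{S}$. Its three levels receive disjoint sets of colors. If we put $u_i=\val(A;i)$, then
\begin{equation}\label{eq:val}
\val(S;i)=u_i+\sum_{j\in S}m(i,j)
\end{equation}
for $i\in\{a,b,c\}$ and $S\subseteq\{a,b,c\}\setminus\{i\}$.

Since $A$ is arbitrary, we have little control over $u_a$, $u_b$ and $u_c$ in general. To recover some, we partition $[n]$ into parts, and we call two distinct elements \emph{twins} if they lie in the same part. We say that a modular coloring is \emph{partitioned} if $\Gamma=R\times\Z_2\times\Z_2$ for an abelian group $R$, and
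\[
z_i=(\zeta_i,0,0),\qquad m(i,j)=\big(h(i,j),\,e(i,j),\,o(i,j)\big),
\]
where
\begin{enumerate}
\item $\zeta_a\neq\zeta_b$ whenever $a$ and $b$ are twins,
\item $h(i,j)$ and $e(i,j)$ depend only on the part containing $i$ and the part containing $j$,
\item $o(i,j)=1$ if $j<i$, and $o(i,j)=0$ otherwise.
\end{enumerate}

Several ingredients here are familiar. Modular colorings with $m(i,j)$ independent of $i$ were used by Mubayi and Stading \cite{MS}. The third coordinate of the value counts, mod $2$, the $1$s which precede the flip bit. This device goes back to the hexagon-free colorings of \cite{Chung,BDT,Conder}, and it is also used in \cite{HSZ}. For a fixed flip bit, the first two coordinates depend only on residues of the weights within the parts, as in the partition-modular constructions of Goldwasser and Hansen \cite{GH}. We will choose $h$ and $e$ so that, in most cases, a hexagon with too few colors must have two flip bits which are twins. The next lemma then supplies a contradiction.

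\begin{lem}\label{lem:twins}
Every partitioned coloring has the following properties.
\begin{enumerate}
\item[(i)] Let $a$ and $b$ be twins and let $\pi$ be the transposition which interchanges them. If $a\notin x$, then $\val(x;a)$ and $\val(\pi(x);b)$ have different first coordinates and equal second coordinates.
\item[(ii)] In a sub-$3$-cube with flip bits $a<b<c$, the values of the two edges of level $1$ with flip bit $i$ have different third coordinates if $i=b$, and equal third coordinates if $i=a$ or $i=c$.
\item[(iii)] In a sub-$3$-cube whose flip bits all lie in the same part, the six edges of level $1$ receive at least four colors.
\end{enumerate}
\end{lem}

\begin{proof}
For every $j$ we have $h(a,j)=h(b,\pi(j))$ and $e(a,j)=e(b,\pi(j))$. So the first two coordinates of $\val(x;a)-\val(\pi(x);b)$ are $\zeta_a-\zeta_b\neq0$ and $0$, which proves (i).

Statement (ii) follows from \eqref{eq:val}, since $o(b,a)\neq o(b,c)$, while $o(a,b)=o(a,c)$ and $o(c,a)=o(c,b)$.

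For (iii), note that $h$ is constant on pairs of flip bits of the sub-$3$-cube. Hence the first coordinate of the value of an edge of level $1$ depends only on its flip bit, and by (i) the three flip bits give three different first coordinates. By (ii), one of the flip bits accounts for two colors.
\end{proof}

\section{Hexagons in $Q_3$}\label{sec:hexagons}

Each flip bit occurs an even number of times on a cycle, and $Q_2$ has only four vertices. So a hexagon has exactly three flip bits and lies in a sub-$3$-cube. It omits two vertices of this sub-$3$-cube, one of even size and one of odd size. If the omitted vertices are at distance $3$, then the other six induce a hexagon. If they are adjacent, then the other six induce a hexagon with one chord, and this graph contains no other hexagon. A hexagon is therefore determined by the pair of vertices it omits.

Up to renaming the flip bits there are five such pairs. The resulting types of hexagons are listed in Table \ref{tab:types}. A sub-$3$-cube contains $1,3,3,3$ and $6$ hexagons of these types, respectively.

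\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Type & Omits & Level $0$ & Level $1$ & Level $2$\\
\hline\hline
$H_1$ & $\emptyset,\ abc$ & none & all six edges & none\\
\hline
$H_2$ & $ab,\ abc$ & $(\emptyset;a),(\emptyset;b)$ & $(a;c),(b;c),(c;a),(c;b)$ & none\\
\hline
$H_3$ & $\emptyset,\ c$ & none & $(a;c),(b;c),(b;a),(a;b)$ & $(bc;a),(ac;b)$\\
\hline
$H_4$ & $c,\ ab$ & $(\emptyset;a),(\emptyset;b)$ & $(a;c),(b;c)$ & $(bc;a),(ac;b)$\\
\hline
$H_5$ & $c,\ bc$ & $(\emptyset;a),(\emptyset;b)$ & $(a;c),(b;a)$ & $(ac;b),(ab;c)$\\
\hline
\end{tabular}
\medskip
\caption{The edges of the five types of hexagons.}
\label{tab:types}
\end{table}

Types $H_2$ and $H_3$ can be treated together. In a hexagon of either type, and for $i\in\{a,b\}$, let $F_i$ be the edge of level $1$ with flip bit $i$ and let $E_i$ be the other edge with flip bit $i$. The hexagon consists of $E_a$ and $E_b$, which lie in level $0$ or level $2$, together with the four edges $F_a$, $F_b$, $(a;c)$ and $(b;c)$ in level $1$. The transposition of $a$ and $b$ interchanges $E_a$ with $E_b$ and $F_a$ with $F_b$. By \eqref{eq:val},
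\begin{align}
\val(a;c)-\val(b;c)&=m(c,a)-m(c,b),\label{eq:row}\\
\val F_a-\val F_b&=\val E_a-\val E_b\pm\big(m(a,c)-m(b,c)\big),\label{eq:column}
\end{align}
where the sign is $+$ for $H_2$ and $-$ for $H_3$.

\section{Hexagons with three, four and five colors}\label{sec:main}

Table \ref{tab:summary} shows the bounds proved in this section along with the known results for $q=2$ and $q=6$.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$q$ & Construction & Lower Bound & Upper Bound & Source\\
\hline\hline
$2$ & Conder's coloring & $3$ & $3$ & \cite{Chung,Conder}\\
\hline
$3$ & Partitioned, $R$ cyclic & $n^{1/3}-1$ & $12\lceil n^{1/3}\rceil$ & Theorem \ref{thm:three}\\
\hline
$4$ & Partitioned, $R$ a binary field & $n^{1/2}-1$ & $24\,n^{1/2}$ & Theorem \ref{thm:four}\\
\hline
$5$ & Modular, $\Gamma=\Z_p$ & $n/2$ & $(3+o(1))n$ & Theorem \ref{thm:five}\\
\hline
$6$ & Modular, from a Behrend set & $3n-2$ & $n^{1+o(1)}$ & \cite{MS}\\
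\hline
\end{tabular}
\medskip
\caption{Bounds on $f(Q_n,C_6,q)$ for large $n$.}
\label{tab:summary}
\end{table}

\subsection{Three Colors}

\begin{theorem}\label{thm:three}
If $n\geq3$, then $n^{1/3}-1<f(Q_n,C_6,3)\leq12\lceil n^{1/3}\rceil$.
\end{theorem}

\begin{proof}
We begin with the construction. Let $R$ be the cyclic group of order $\lceil n^{1/3}\rceil$, and assign distinct triples $(r_i,t_i,\zeta_i)\in R^3$ to the elements $i\in[n]$. We put $i$ and $j$ in the same part if $(r_i,t_i)=(r_j,t_j)$, and we define
\[
\big(h(i,j),e(i,j)\big)=
\begin{cases}
(r_i+t_j,\,0)&\text{if }t_i\neq t_j,\\
(r_j,\,1)&\text{if }t_i=t_j.
\end{cases}
\]
This gives a partitioned coloring with at most $12\abs{R}$ colors. We make two observations about distinct $a,b,c\in[n]$.

\smallskip
(A) \emph{If $m(c,a)=m(c,b)$ and $m(a,c)=m(b,c)$, then $a$ and $b$ are twins.}

Indeed, $e(c,a)=e(c,b)$. If both are $1$, then $t_a=t_c=t_b$, and $h(c,a)=h(c,b)$ gives $r_a=r_b$. If both are $0$, then $h(c,a)=h(c,b)$ gives $t_a=t_b$, and $h(a,c)=h(b,c)$ gives $r_a=r_b$.

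\smallskip
(B) \emph{If $m(a,b)=m(a,c)$ and $m(c,a)=m(c,b)$, then $a,b,c$ lie in the same part.}

Indeed, $e(a,b)=e(a,c)$. If both are $0$, then $h(a,b)=h(a,c)$ gives $t_b=t_c\neq t_a$. But then $e(c,b)=1$ and $e(c,a)=0$, contrary to the second equation. So both are $1$ and $t_a=t_b=t_c$. The two equations now give $r_b=r_c$ and $r_a=r_b$.

\smallskip
Suppose some hexagon receives at most two colors. It does not have type $H_4$ or $H_5$, since these meet three levels.

If it has type $H_2$ or $H_3$, then each of its two levels is monochromatic. By \eqref{eq:row} and \eqref{eq:column} we get $m(c,a)=m(c,b)$ and $m(a,c)=m(b,c)$, so $a$ and $b$ are twins by (A). Then $E_a$ and $E_b$ have different values by Lemma \ref{lem:twins}(i), a contradiction.

If it has type $H_1$, we may assume that $a<b<c$. By Lemma \ref{lem:twins}(ii), the two edges with flip bit $b$ have values with different third coordinates. These are then the only two values on the hexagon, so the value of each of its edges is determined by its third coordinate. By Lemma \ref{lem:twins}(ii) again, the two edges with flip bit $a$ have the same value, and so do the two edges with flip bit $c$. This says that $m(a,b)=m(a,c)$ and $m(c,a)=m(c,b)$. By (B) the three flip bits lie in the same part, which contradicts Lemma \ref{lem:twins}(iii).

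For the lower bound, Lemma \ref{lem:local} shows that $K=f(Q_n,C_6,3)$ satisfies $n\leq K^3+K<(K+1)^3$.
\end{proof}

\subsection{Four Colors}

\begin{theorem}\label{thm:four}
If $n\geq4$, then $n^{1/2}-1<f(Q_n,C_6,4)\leq24\,n^{1/2}$.
\end{theorem}

\begin{proof}
Let $R$ be the smallest field of characteristic $2$ with at least $\max\{4,\sqrt n\}$ elements, so that $\abs{R}\leq2\sqrt n$. Fix $\lambda\in R\setminus\{0,1\}$, and assign distinct pairs $(t_i,\zeta_i)\in R^2$ to the elements $i\in[n]$. We put $i$ and $j$ in the same part if $t_i=t_j$, and we define
\[
h(i,j)=\lambda t_i+t_j,\qquad
e(i,j)=\begin{cases}1&\text{if }t_i=t_j,\\0&\text{if }t_i\neq t_j.\end{cases}
\]
This gives a partitioned coloring with at most $12\abs{R}\leq24\sqrt n$ colors. Every $\gamma\in\Gamma$ satisfies $\gamma+\gamma=0$, so we can ignore signs. We show that hexagons of each type receive at least four colors.

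\smallskip
\textbf{\emph{Case 1: Type $H_1$.}} If all three flip bits lie in the same part, we apply Lemma \ref{lem:twins}(iii).

Suppose next that exactly two of the flip bits lie in the same part, say $t_a=t_b\neq t_c$. By Lemma \ref{lem:twins}(i), the edges $(b;a)$ and $(a;b)$ have different values with the same second coordinate, and the same holds for $(c;a)$ and $(c;b)$. The values of $(b;a)$ and $(c;a)$ have different second coordinates, because $e(a,b)=1$ and $e(a,c)=0$. Hence these four edges have four different values.

Finally, suppose that $t_a,t_b,t_c$ are distinct. For $i\in\{a,b,c\}$, let $P_i$ be the set of values of the two edges with flip bit $i$, and let $d_i$ be the sum of these two values. By \eqref{eq:val}, the first coordinates of $d_a,d_b,d_c$ are
\[
t_b+t_c,\qquad t_a+t_c,\qquad t_a+t_b.
\]
These are nonzero and distinct, so $P_a,P_b,P_c$ are three different sets of size $2$. If their union had at most three elements, they would be the three $2$-subsets of a set of size $3$, and we would have $d_a+d_b+d_c=0$. But by Lemma \ref{lem:twins}(ii), the third coordinate of $d_a+d_b+d_c$ is $1$.

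\smallskip
\textbf{\emph{Case 2: Types $H_2$ and $H_3$.}} If $a$ and $b$ are twins, then by Lemma \ref{lem:twins}(i) we have $\val E_a\neq\val E_b$ and $\val F_a\neq\val F_b$. This gives two colors in each of two levels.

So suppose that $\delta=t_a+t_b$ is nonzero. By \eqref{eq:row}, the first coordinate of $\val(a;c)+\val(b;c)$ is $\delta$, so there are at least two colors in level $1$. If $\val E_a\neq\val E_b$, we are done. Otherwise, by \eqref{eq:column}, the first coordinate of $\val F_a+\val F_b$ is $\lambda\delta$, which is neither $0$ nor $\delta$. Hence $\{\val F_a,\val F_b\}$ and $\{\val(a;c),\val(b;c)\}$ are different sets of size $2$. There are then at least three colors in level $1$, and $E_a$ has a fourth.

\smallskip
\textbf{\emph{Case 3: Type $H_4$.}} If there are only three colors, then the two edges in each level have the same value. In level $1$ this gives $m(c,a)=m(c,b)$, so $t_a=t_b$. Then the two edges in level $0$ have different values by Lemma \ref{lem:twins}(i), a contradiction.

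\smallskip
\textbf{\emph{Case 4: Type $H_5$.}} If there are only three colors, then comparing the two edges in each level gives
\begin{align*}
u_a&=u_b,\\
u_c+m(c,a)&=u_a+m(a,b),\\
u_b+m(b,a)+m(b,c)&=u_c+m(c,a)+m(c,b).
\end{align*}
Adding these equations, we get
\[
m(a,b)+m(b,a)+m(b,c)+m(c,b)=0.
\]
The first coordinate of the left side is $(\lambda+1)(t_a+t_c)$, so $a$ and $c$ are twins. By Lemma \ref{lem:twins}(i), $u_a$ and $u_c$ have the same second coordinate. The equation for level $1$ now shows that $e(a,b)=e(c,a)=1$, so $a$ and $b$ are also twins. But then $u_a\neq u_b$ by Lemma \ref{lem:twins}(i), a contradiction.

\smallskip
For the lower bound, Lemma \ref{lem:local} shows that $K=f(Q_n,C_6,4)$ satisfies $n\leq K^2+K<(K+1)^2$.
\end{proof}

\subsection{Five Colors}

No partition is needed here. The coloring is of the kind used in \cite{MS}, but since one repeated color is allowed, we can do without sets free of arithmetic progressions.

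\begin{theorem}\label{thm:five}
If $n\geq3$ and $p\geq\max\{n,11\}$ is prime, then $n/2\leq f(Q_n,C_6,5)\leq3p$.
\end{theorem}

\begin{proof}
We use the modular coloring with $\Gamma=\Z_p$, $z_i=3i$ and $m(i,j)=j$. It suffices to show that in each sub-$3$-cube at most one pair of edges has the same color.

After subtracting the sum of the elements of the bottom vertex, the edge with flip bit $i$ has value $3i$ in level $0$ and value $a+b+c+2i$ in level $2$. So neither of these levels has a repeated color. In level $1$ the edge $(j;i)$ has value $j+3i$. Two edges of this level have different values if they have the same flip bit, the same lower vertex or the same upper vertex. The remaining six pairs are $\{(i;j),(j;k)\}$, one for each ordering $(i,j,k)$ of $a,b,c$. The two edges of such a pair have the same value precisely when
\begin{equation}\label{eq:skew}
i+2j-3k\equiv0\pmod p.
\end{equation}

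Suppose \eqref{eq:skew} holds for two different orderings. Then $(a,b,c)$ is orthogonal over $\Z_p$ to two different rearrangements of $(1,2,-3)$. If one of these were $\mu$ times the other, then comparing the sums of the squares of the entries would give $14\mu^2=14$, and comparing the products of the entries would give $6\mu^3=6$. This forces $\mu=1$, which is impossible because $1,2,-3$ are distinct mod $p$. So the two vectors are linearly independent. Both are orthogonal to $(1,1,1)$, and hence $a\equiv b\equiv c\pmod p$, a contradiction.

The lower bound is the case $q=5$ of Lemma \ref{lem:local}.
\end{proof}

We remark that this coloring gives every sub-$3$-cube at least $11$ colors. Conversely, any coloring with that property gives every hexagon at least five colors. So $f(Q_n,Q_3,11)=\Theta(n)$ as well.

\section{An infinite family}\label{sec:family}

The lower bounds for $q=4$ and $q=5$ extend, up to constant factors, to cycles of every even length $2k\geq6$. We describe a walk in $Q_n$ by its starting vertex and its word of flip bits. The walk is \emph{non-backtracking} if consecutive letters are different.

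If $W$ is a word of length at least $2$ with distinct letters, then $WW$ describes a cycle. Indeed, a repeated vertex would split the closed walk into two closed walks, and the shorter one would have distinct letters. Now write $W=BC$ with $B$ nonempty, and let $a$ be a letter not in $W$. Then $aBaCBC$ also describes a cycle. It is obtained from $BCBC$ by moving the first segment $B$ across coordinate $a$, and the new vertices differ from all the old ones in that coordinate.

We also use the fact that a graph with $M$ edges and $N$ vertices has a subgraph of minimum degree at least $M/N$. It follows that every coloring of $Q_n$ with $K$ colors has a monochromatic subgraph of minimum degree at least $n/(2K)$.

\begin{theorem}\label{thm:linear}
For each fixed $k\geq3$, $f(Q_n,C_{2k},k+2)=\Theta(n)$.
\end{theorem}

\begin{proof}
The upper bound is the local lemma argument of \cite{EG}. Color the edges independently and uniformly with $K$ colors. A given $2k$-cycle receives at most $k+1$ colors with probability at most $(k+1)^{2k}K^{1-k}$. A $2k$-cycle has at most $k$ different flip bits, so each edge lies in at most $k^{2k}n^{k-1}$ of them. Hence each bad event is mutually independent of all but $O(n^{k-1})$ of the others. By the Lov\'asz Local Lemma \cite{EL}, there is a coloring with no bad cycle once $K$ is a sufficiently large constant multiple of $n$.

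For the lower bound, suppose that $n/(2K)\geq k$. In a monochromatic subgraph of minimum degree at least $k$ we can greedily find a walk whose word $W$ consists of $k$ distinct letters. The $2k$-cycle $WW$ then receives at most $k+1$ colors. So $f(Q_n,C_{2k},k+2)>n/(2k)$.
\end{proof}

Since \eqref{eq:HSZ} gives $f(Q_n,C_{2k},k+1)=o(n)$, the smallest $q$ for which $f(Q_n,C_{2k},q)$ is at least linear in $n$ is exactly $k+2$. Just below this threshold we have the following bound.

\begin{theorem}\label{thm:sublinear}
For each fixed $k\geq3$, $f(Q_n,C_{2k},k+1)=\Omega\left(n^{1-1/\ceil{k/2}}\right)$.
\end{theorem}

\begin{proof}
Let $\ell=\ceil{k/2}$. Suppose that $Q_n$ is colored with $K$ colors so that every $2k$-cycle receives at least $k+1$ colors. Let $G$ be a monochromatic subgraph of minimum degree $\delta\geq n/(2K)$. We may assume that $\delta\geq k$, since otherwise $K>n/(2k)$.

We claim that every non-backtracking walk in $G$ of length at most $k+1$ has distinct letters. If not, a shortest counterexample has word $aBa$, where $B$ is nonempty, has at most $k-1$ letters, and has no letter which is repeated or equal to $a$. Since $\delta\geq k$, we can extend this walk in $G$ by new letters to a walk $aBaC$ of length $k+1$. The $2k$-cycle $aBaCBC$ has $k+1$ edges in $G$, so it receives at most $k$ colors. This proves the claim.

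There are at least $(\delta-1)^\ell$ non-backtracking walks of length $\ell$ in $G$ starting at a given vertex. Take two of them, delete their common initial segment, and traverse the first backward and then the second forward. The result is a non-backtracking walk of length at most $2\ell\leq k+1$. By the claim, the two walks end with different letters. Hence $(\delta-1)^\ell\leq n$, and so $K\geq n/(2n^{1/\ell}+2)$.
\end{proof}

\section{Open problems and conjectures}\label{sec:open}

\subsection{Rainbow Hexagons}
The only value of $q$ for which the order of magnitude of $f(Q_n,C_6,q)$ is still unknown is $q=6$. Here the lower and upper bounds of \cite{MS} differ by a factor $n^{o(1)}$, and we have not improved either of them. Theorem \ref{thm:five} shows that this factor can be removed if one repeated color is allowed in each hexagon. We do not expect that it can be removed otherwise.

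\begin{conj}
$f(Q_n,C_6,6)/n\to\infty$ as $n\to\infty$.
\end{conj}

\subsection{Longer Cycles}
By Theorem \ref{thm:sublinear} and \eqref{eq:HSZ}, the number $f(Q_n,C_{2k},k+1)$ lies between $\Omega(n^{1-1/\ceil{k/2}})$ and $o(n^{1-1/k})$. Theorem \ref{thm:four} says that the lower bound is correct for $k=3$. We do not know the exponent for any $k\geq4$. The difficulty in extending our constructions is that a longer cycle can have several sets of twins among its flip bits. Still, we believe that modular colorings should always do better than random ones in this range.

\begin{conj}
For every $k\geq4$ and $3\leq q\leq k+1$, the exponent in \eqref{eq:HSZ} can be decreased.
\end{conj}

\begin{thebibliography}{99}

\bibitem{ARSV}
N.~Alon, R.~Radoi\v{c}i\'c, B.~Sudakov, and J.~Vondr\'ak, \emph{A Ramsey-type result for the hypercube}, J. Graph Theory \textbf{53} (2006), 196--208.

\bibitem{BDT}
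A.~E. Brouwer, I.~J. Dejter, and C.~Thomassen, \emph{Highly symmetric subgraphs of hypercubes}, J. Algebraic Combin. \textbf{2} (1993), 25--29.

\bibitem{Chung}
F.~R.~K. Chung, \emph{Subgraphs of a hypercube containing no small even cycles}, J. Graph Theory \textbf{16} (1992), 273--286.

\bibitem{Conder}
M.~Conder, \emph{Hexagon-free subgraphs of hypercubes}, J. Graph Theory \textbf{17} (1993), 477--479.

\bibitem{EG}
P.~Erd\H{o}s and A.~Gy\'arf\'as, \emph{A variant of the classical Ramsey problem}, Combinatorica \textbf{17} (1997), 459--467.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, \emph{Problems and results on $3$-chromatic hypergraphs and some related questions}, Infinite and Finite Sets, Vol.~II, North-Holland, 1975, pp.~609--627.

\bibitem{FGLS}
R.~J. Faudree, A.~Gy\'arf\'as, L.~Lesniak, and R.~H. Schelp, \emph{Rainbow coloring the cube}, J. Graph Theory \textbf{17} (1993), 607--612.

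\bibitem{GH}
J.~Goldwasser and R.~Hansen, \emph{Inducibility in the hypercube}, arXiv preprint, 2022.

\bibitem{HSZ}
E.~Heath, C.~Schwieder, and S.~Zerbib, \emph{Generalized Ramsey numbers in the hypercube}, arXiv:2601.15451, 2026.

\bibitem{MS}
D.~Mubayi and R.~Stading, \emph{Coloring the cube with rainbow cycles}, Electron. J. Combin. \textbf{20} (2013), no.~2, Paper~4.

\end{thebibliography}
\end{document}
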